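\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\wnot}{w_\mathrm{o}}
\newcommand{\dwnot}{\dot w_\mathrm{o}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ch}{ch}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Tensor product multiplicities and the reflection principle]
{Tensor product multiplicities, $\ii$-trails and the reflection principle}
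\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

This paper returns to the problem of expressing tensor product multiplicities
for a complex semisimple Lie algebra $\g$ as numbers of lattice points in
convex polytopes. For general $\g$ the problem was solved by A.~Berenstein
and A.~Zelevinsky \cite[Theorems~2.2 and~2.3]{bz}. They attached two such
expressions to each reduced word $\ii$ for the longest element of the Weyl
group, with inequalities indexed by $\ii$-trails in the fundamental modules of
the Langlands dual Lie algebra. Our aim is to deduce both expressions, for all
$\g$ and all $\ii$, directly from Weyl's character formula.

The earlier approaches known to us all pass through a theory that supplies
bases or crystals for $\g$-modules. The proof in \cite{bz} uses the Lusztig
and string parametrizations of the canonical basis, their transition maps in
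each root system of rank two, and Lusztig's positivity theorem. J.~Kamnitzer
\cite{kam} and A.~Goncharov and L.~Shen \cite{gs} obtain the multiplicities
from the geometric Satake correspondence. The approach closest to ours is that
of Berenstein and D.~Kazhdan \cite{bk}. They put a crystal structure on the
lattice points by tropicalizing a geometric crystal, and then identify it with
Kashiwara's crystal by A.~Joseph's theorem on closed families. Y.~Kanakubo and
T.~Nakashima \cite{kn} give a variant based on the Kashiwara--Saito
characterization of $B(\infty)$.

Our main observation is that no such identification is needed. The classical
reflection principle can be run on the lattice points themselves, with the
position in the word $\ii$ playing the role of time. In Weyl's alternating sum,
we pair off the unwanted terms by reflecting at the first position where an
inequality fails. This gives the character and the tensor product rule at once.
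We also observe that the signs of the coefficients of generalized minors are
irrelevant, so no positivity theorem is required. What remains comes from two
identities between $2\times2$ matrices. The reduced word is fixed throughout,
so there are no braid moves and no case analysis. Apart from Weyl's formula, we
use only textbook facts about root systems, weights and Chevalley groups.

Several ingredients are borrowed, although everything needed about them is
proved below. The expansion of minors over trails, the birational root
operators, and the comparison of the two families of polytopes through a twist
map are from \cite[Theorems~5.8 and~5.10, Section~8]{bz}, which builds on
\cite{fz}. Constructing a twist by moving letters through a word is familiar in
cluster theory; see, e.g., \cite{sw}. The piecewise-linear root operators are
those of M.~Kashiwara \cite{kas}, in the coordinates of \cite{nz}. The idea of
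controlling the inequalities under these operators by unipotent translations is
from \cite{bk}, and the use of positive Laurent series goes back to G.~Lusztig
\cite{lu}. The cancellation is modeled on P.~Littelmann's argument for paths
\cite{lit} and on its axiomatization by J.~Stembridge \cite{ste}. We do not
treat the canonical bases or the Pl\"ucker models that are also studied in
\cite{bz}.

Here is the plan of the paper. Section~\ref{sec:LR} states the two theorems and
the two propositions on which they rest. Section~\ref{sec:geometric} sets up
minors and tropicalization. The propositions are proved in
Section~\ref{sec:proofs PL}, and the theorems in
Section~\ref{sec:proofs main}.

\section{Tensor product multiplicities}
\label{sec:LR}

\subsection{Background on semisimple Lie algebras}
\label{sec:background}

Let $\hh$ be a Cartan subalgebra of $\g$. We write $\alpha_i\in\hh^*$ and
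$\alpha_i^\vee\in\hh$ for the simple roots and coroots, and put
$a_{ij}=\alpha_j(\alpha_i^\vee)$. Let $P$ be the weight lattice, $Q_+$ the
monoid generated by the $\alpha_i$, and $\rho$ the weight with
$\rho(\alpha_i^\vee)=1$ for all $i$. The Weyl group $W$ has simple reflections
$s_i$, length function $\ell$, and longest element $\wnot$ of length $m$.
Define $i^*$ by $\wnot\alpha_i=-\alpha_{i^*}$. A reduced word
$\ii=(i_1,\dots,i_m)$ for $\wnot$ contains every index $i$, and it lists the
positive roots as
\[
\beta_k^\ii=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}\qquad(1\le k\le m).
\]

For dominant $\lambda\in P$, let $V_\lambda$ be the simple module with highest
weight $\lambda$, and write
$\ch V_\lambda\cdot\ch V_\nu=\sum_\mu c_{\lambda,\nu}^\mu\ch V_\mu$ in
$\ZZ[P]$. Put $J(\xi)=\sum_{w\in W}(-1)^{\ell(w)}e^{w\xi}$. Weyl's character
formula \cite[\S24.3]{hum} states that
\begin{equation}
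\label{eq:Weyl}
\ch V_\lambda\cdot J(\rho)=J(\lambda+\rho).
\end{equation}
A $W$-anti-invariant element of $\ZZ[P]$ is a linear combination of the
$J(\mu+\rho)$ with $\mu$ dominant, and the coefficient of $J(\mu+\rho)$ is its
coefficient of $e^{\mu+\rho}$.

The Langlands dual Lie algebra ${}^L\g$ has simple roots $\alpha_i^\vee$,
simple coroots $\alpha_i$, and fundamental weights $\omega_i^\vee\in\hh$
defined by $\alpha_j(\omega_i^\vee)=\delta_{ij}$. We denote its Chevalley
generators by $e_i,f_i$, and its fundamental modules by $V_{\omega_i^\vee}$.

\subsection{Polyhedral expressions for the multiplicities}
\label{sec:multiplicities}

\begin{definition}[\cite{bz}]
\label{def:trails}
Let $\gamma,\delta\in W\omega_i^\vee$. An \emph{$\ii$-trail from $\gamma$ to
$\delta$} is a sequence $\pi=(\gamma_0,\dots,\gamma_m)$ of weights of
$V_{\omega_i^\vee}$ such that $\gamma_0=\gamma$, $\gamma_m=\delta$,
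\[
\gamma_{k-1}-\gamma_k=c_k\alpha_{i_k}^\vee\quad\text{with }c_k\in\ZZ_{\ge0},
\]
and $e_{i_1}^{c_1}\cdots e_{i_m}^{c_m}$ does not annihilate the
$\delta$-weight space of $V_{\omega_i^\vee}$. We set
\[
c_k(\pi)=c_k,\qquad
d_k(\pi)=\tfrac12\,\alpha_{i_k}(\gamma_{k-1}+\gamma_k)
=c_k+\alpha_{i_k}(\gamma_k).
\]
\end{definition}

In the next two theorems, $\lambda,\mu,\nu$ are arbitrary dominant weights of
$\g$, and $\ii$ is an arbitrary reduced word for $\wnot$. Each inequality is
imposed for all values of the indices and all trails of the indicated kind.

\begin{theorem}[{\cite[Theorem~2.2]{bz}}]
\label{th:Lusztig}
The following system has exactly $c_{\lambda,\nu}^\mu$ solutions $q\in\ZZ^m$:
\begin{itemize}
\item[(L1)] $q_k\ge0$;
\item[(L2)] $\sum_kq_k\beta_k^\ii=\lambda+\nu-\mu$;
\item[(L3)] $\sum_kc_k(\pi)q_k\ge(s_i\lambda+\nu-\mu)(\omega_i^\vee)$ for
$\ii$-trails $\pi$ from $s_i\omega_i^\vee$ to $\wnot\omega_i^\vee$;
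\item[(L4)] $\sum_kc_k(\pi)q_k\ge(\lambda+s_i\nu-\mu)(\omega_i^\vee)$ for
$\ii$-trails $\pi$ from $\omega_i^\vee$ to $\wnot s_i\omega_i^\vee$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.3]{bz}}]
\label{th:string}
The following system has exactly $c_{\lambda,\nu}^\mu$ solutions $t\in\ZZ^m$:
\begin{itemize}
\item[(S1)] $\sum_kd_k(\pi)t_k\ge0$ for $\ii$-trails $\pi$ from
$\omega_i^\vee$ to $\wnot s_i\omega_i^\vee$;
\item[(S2)] $\sum_kt_k\alpha_{i_k}=\lambda+\nu-\mu$;
\item[(S3)] $\sum_kd_k(\pi)t_k\ge-\lambda(\alpha_i^\vee)$ for $\ii$-trails
$\pi$ from $s_i\omega_i^\vee$ to $\wnot\omega_i^\vee$;
\item[(S4)] $t_k+\sum_{l>k}a_{i_k,i_l}t_l\le\nu(\alpha_{i_k}^\vee)$.
\end{itemize}
\end{theorem}

\subsection{Two piecewise-linear constructions}
\label{sec:PL}

From now on $\ii$ and $\lambda$ are fixed, and $\jj=(j_1,\dots,j_m)$ denotes
the reduced word $(i_m^*,\dots,i_1^*)$. For $t\in\ZZ^m$, put
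\begin{gather*}
|t|=\sum_kt_k\alpha_{i_k},\qquad
\sigma_k(t)=t_k+\sum_{l>k}a_{i_k,i_l}t_l,\\
\eps_i(t)=\max_{k:\,i_k=i}\sigma_k(t),\qquad
\varphi_i(t)=\eps_i(t)+(\lambda-|t|)(\alpha_i^\vee).
\end{gather*}
Let $X_\lambda\subset\ZZ^m$ be the set defined by (S1) and (S3). Our first
proposition matches the two systems.

\begin{proposition}
\label{pr:twist}
There is a bijection $t\mapsto q$ of $\ZZ^m$ with the following properties.

{\rm(i)} $|t|=\sum_kq_k\beta_k^\jj$.

{\rm(ii)} $t$ satisfies {\rm(S1)} if and only if all $q_k\ge0$.

{\rm(iii)} If $t$ satisfies {\rm(S2)}, then {\rm(S3)} and {\rm(S4)} for $t$ are
equivalent, respectively, to {\rm(L3)} and {\rm(L4)} for $q$ and the word $\jj$.
\end{proposition}

The second provides the reflections. Given an index $i$ and $n\in\ZZ$, put
\begin{equation}
\label{eq:M}
M_k=\max\bigl(\{\sigma_l(t)-n: l\le k,\ i_l=i\}\cup
\{\sigma_l(t): l>k,\ i_l=i\}\bigr)
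\end{equation}
for $0\le k\le m$, and define the \emph{root operator}
$E_{i,n}:\ZZ^m\to\ZZ^m$ by
\begin{equation}
\label{eq:E}
(E_{i,n}t)_k=t_k+M_k-M_{k-1}.
\end{equation}
Here $M_0=\eps_i(t)$, $M_m=\eps_i(t)-n$, and $M_k=M_{k-1}$ unless $i_k=i$.
Hence
\begin{equation}
\label{eq:E weight}
|E_{i,n}t|=|t|-n\alpha_i .
\end{equation}

\begin{proposition}
\label{pr:root}
{\rm(i)} The maps $E_{i,n}$ and $E_{i,-n}$ are mutually inverse.

{\rm(ii)} If $t\in X_\lambda$, then $\eps_i(t)\ge0$, $\varphi_i(t)\ge0$, and
$E_{i,n}t\in X_\lambda$ whenever $-\varphi_i(t)\le n\le\eps_i(t)$.
\end{proposition}

\section{Minors and tropicalization}
\label{sec:geometric}

\subsection{Background on semisimple groups}
\label{sec:groups}

Let $K=\RR((\tau))$, and let $G$ be the simply connected Chevalley group over
$K$ associated with ${}^L\g$ (see \cite{st}). Let $\psi_i:SL_2(K)\to G$ be the
homomorphisms attached to the simple roots. Put $x_i(z)=\exp(ze_i)$,
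$y_i(z)=\exp(zf_i)$, and let $N_-$ be the unipotent subgroup generated by the
negative root subgroups. For $z\ne0$ and $\beta$ in the root lattice of $\g$,
the torus element $z^\beta$ acts on vectors of weight $\gamma$ by the scalar
$z^{\beta(\gamma)}$. Set
\[
\dot s_i=\psi_i\mat{0}{1}{-1}{0},\qquad
b_i(z)=x_i(z)z^{\alpha_i}=\psi_i\mat{z}{1}{0}{z^{-1}},
\]
and $\dwnot=\dot s_{i_1}\cdots\dot s_{i_m}$. For an $m$-tuple $z$, we write
\[
x_\ii(z)=x_{i_1}(z_1)\cdots x_{i_m}(z_m),\qquad
b_\ii(z)=b_{i_1}(z_1)\cdots b_{i_m}(z_m).
\]

The two identities mentioned in the Introduction are
\begin{align}
\label{eq:split}
b_i(z)&=y_i(z^{-1})\,\dot s_i\,y_i(z),\\
\label{eq:move}
y_i(\eta)\,b_j(z)&=b_j(z')\,y_i(\eta'),
\end{align}
where
\begin{equation}
\label{eq:move formulas}
\begin{aligned}
&z'=z, &&\eta'=\eta z^{a_{ij}} &&\text{if } i\ne j,\\
&1/z'=1/z+\eta, &&\eta'=\eta zz' &&\text{if } i=j.
\end{aligned}
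\end{equation}
For $i\ne j$, \eqref{eq:move} holds because $y_i(\eta)$ commutes with $x_j(z)$.
The remaining assertions are checked in $SL_2$. For $i=j$, the inverse of
\eqref{eq:move formulas} is given by $z=z'+\eta'$ and $\eta=\eta'/(zz')$.

We also recall that if $\dot w$ is any representative of $w\in W$ and
$\ell(ws_j)>\ell(w)$, then
\begin{equation}
\label{eq:Bruhat}
\dot w\,y_j(\eta)\,\dot w^{-1}\in N_-,\qquad
\dot wN_-\dot s_j\subset N_-\dot w\dot s_jN_- .
\end{equation}
By \eqref{eq:split}, we have $b_j(z)\in N_-\dot s_jN_-$ and
$x_j(z)\in N_-z^{\alpha_j}\dot s_jN_-$. So \eqref{eq:Bruhat} gives, for tuples
with nonzero entries,
\begin{equation}
\label{eq:cells}
b_\ii(z)\in N_-\dwnot N_-,\qquad
x_\jj(z)\in N_-\Bigl(\prod_kz_k^{\beta_k^\jj}\Bigr)
\dot s_{j_1}\cdots\dot s_{j_m}N_- .
\end{equation}

\subsection{Minors and trails}
\label{sec:minors}

Fix $i$ and abbreviate $\omega=\omega_i^\vee$. For each $\gamma\in W\omega$,
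choose a real vector $v_\gamma$ spanning the $\gamma$-weight space of
$V_\omega$. For $\gamma,\delta\in W\omega$ and $g\in G$, the \emph{minor}
$\Delta_{\gamma,\delta}(g)\in K$ is the coefficient of $v_\gamma$ in the weight
decomposition of $gv_\delta$. Normalizations will not matter, and we write
$\doteq$ for equality up to a nonzero real factor. For instance,
$\Delta_{\gamma,\delta}(g\dwnot)\doteq\Delta_{\gamma,\wnot\delta}(g)$.

The only weight of $V_\omega$ above $s_i\omega=\omega-\alpha_i^\vee$ is
$\omega$, and the only one below
$\wnot s_i\omega=\wnot\omega+\alpha_{i^*}^\vee$ is $\wnot\omega$. Therefore, for
$u\in N_-$,
\begin{equation}
\label{eq:translation}
\begin{aligned}
\Delta_{\omega,\delta}(ug)&=\Delta_{\omega,\delta}(g),\qquad
\Delta_{\gamma,\wnot\omega}(gu)=\Delta_{\gamma,\wnot\omega}(g),\\
\Delta_{s_i\omega,\delta}(ug)&=\Delta_{s_i\omega,\delta}(g)
+\chi_i(u)\,\Delta_{\omega,\delta}(g),\\
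\Delta_{\gamma,\wnot s_i\omega}(gu)&=\Delta_{\gamma,\wnot s_i\omega}(g)
+\chi_i'(u)\,\Delta_{\gamma,\wnot\omega}(g),
\end{aligned}
\end{equation}
where $\chi_i=\Delta_{s_i\omega,\omega}$ and
$\chi_i'=\Delta_{\wnot\omega,\wnot s_i\omega}$. Note that
$\chi_i(y_j(\eta))\doteq\delta_{i,j}\,\eta$ and
$\chi_i'(y_j(\eta))\doteq\delta_{i^*,j}\,\eta$.

\begin{lemma}
\label{lem:trails}
The minors $\Delta_{\gamma,\delta}(x_\ii(z))$ and
$\Delta_{\gamma,\delta}(b_\ii(z))$ are Laurent polynomials in $z$ with real
coefficients. The monomials that occur in them are exactly
$\prod_kz_k^{c_k(\pi)}$ and $\prod_kz_k^{d_k(\pi)}$, respectively, for the
$\ii$-trails $\pi$ from $\gamma$ to $\delta$.
\end{lemma}

\begin{proof}
On vectors of weight $\gamma_k$, the elements $x_{i_k}(z_k)$ and $b_{i_k}(z_k)$
act as
\[
\sum_{c\ge0}z_k^{c}\,\frac{e_{i_k}^c}{c!}\qquad\text{and}\qquad
\sum_{c\ge0}z_k^{c+\alpha_{i_k}(\gamma_k)}\,\frac{e_{i_k}^c}{c!}.
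\]
On expanding the products, we get one nonzero term for each trail, with the
stated monomial. No two terms cancel, because $\gamma_{k-1}$ is determined by
$\gamma_k$ together with either $c_k(\pi)$ or $d_k(\pi)$.
\end{proof}

\subsection{Tropicalization}
\label{sec:tropical}

Let $\val:K\to\ZZ\cup\{+\infty\}$ be the order of vanishing at $\tau=0$, and let
$K_{>0}$ be the set of series with positive leading coefficient. A \emph{lift}
of $t\in\ZZ^m$ is a tuple $z\in K_{>0}^m$ with $\val z_k=t_k$ for all $k$.

On $K_{>0}$, the valuation turns products into sums and sums into minima. Call
a bijection of $K_{>0}^m$ \emph{positive} if both it and its inverse are given
by subtraction-free rational expressions with coefficients in $K_{>0}$. A
positive bijection thus induces a bijection $t\mapsto t'$ of $\ZZ^m$, and it
maps the set of lifts of $t$ \emph{onto} the set of lifts of $t'$.

Minimizing over all lifts lets us ignore the signs of coefficients.

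\begin{lemma}
\label{lem:min}
Let $F$ be a real Laurent polynomial and $t\in\ZZ^m$. The minimum of
$\val F(z)$ over the lifts $z$ of $t$ equals the minimum of $\sum_kn_kt_k$ over
the monomials $\prod_kz_k^{n_k}$ occurring in $F$.
\end{lemma}

\begin{proof}
Both minima are $+\infty$ if $F=0$. Otherwise let $d$ be the second one.
Clearly $\val F(z)\ge d$. If $z_k=h_k\tau^{t_k}$ with real $h_k>0$, then the
coefficient of $\tau^d$ in $F(z)$ is a nonzero Laurent polynomial in the $h_k$.
It cannot vanish on all of $\RR_{>0}^m$.
\end{proof}

Define
\[
C_{\gamma,\delta}(q)=\min_\pi\sum_kc_k(\pi)q_k,\qquad
D_{\gamma,\delta}(t)=\min_\pi\sum_kd_k(\pi)t_k,
\]
where $\pi$ runs over the $\jj$-trails from $\gamma$ to $\delta$ in the first
formula, and over the $\ii$-trails in the second. The two lemmas give the
following.

\begin{corollary}
\label{cor:min}
For any nonzero real numbers $\kappa_1,\dots,\kappa_m$, we have
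\begin{align*}
C_{\gamma,\delta}(q)&=\min_p\ \val\Delta_{\gamma,\delta}
\bigl(x_\jj(\kappa_1p_1,\dots,\kappa_mp_m)\bigr),\\
D_{\gamma,\delta}(t)&=\min_z\ \val\Delta_{\gamma,\delta}(b_\ii(z)),
\end{align*}
where $p$ runs over the lifts of $q$, and $z$ over the lifts of $t$.
\end{corollary}

\section{Proofs of results in Section~\ref{sec:PL}}
\label{sec:proofs PL}

Both proofs consist of moving a factor $y_i(\eta)$ through a product of the
$b_j$'s by means of \eqref{eq:move}.

\begin{proof}[\bf Proof of Proposition~\ref{pr:twist}]
We claim that for $0\le k\le m$ and $z\in K_{>0}^m$,
\[
b_\ii(z)\in N_-\,\dot s_{i_1}\cdots\dot s_{i_k}\;
b_{i_{k+1}}(*)\cdots b_{i_m}(*)\;y_{i_k}(*)\cdots y_{i_1}(*),
\]
where the $m$ parameters $*$ are obtained from $z$ by a positive bijection.
This is trivial for $k=0$. To pass from $k$ to $k+1$, split $b_{i_{k+1}}(*)$
into three factors by \eqref{eq:split}. The left factor is absorbed into $N_-$
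by \eqref{eq:Bruhat}. Move the right factor through the remaining $b$'s by
\eqref{eq:move}. Each move is a positive bijection, since
\eqref{eq:move formulas} and its inverse are subtraction-free. This proves the
claim.

Now take $k=m$. Conjugation by $\dwnot$ sends $y_j(\eta)$ to
$x_{j^*}(\kappa\eta)$, with a nonzero real $\kappa$ depending only on $j$. We
thus obtain a positive bijection $z\mapsto p$ such that
\begin{equation}
\label{eq:twist}
b=u\,x\,\dwnot,\quad\text{where }\ b=b_\ii(z),\quad u\in N_-,\quad
x=x_\jj(\kappa_1p_1,\dots,\kappa_mp_m).
\end{equation}
Let $t\mapsto q$ be the induced bijection of $\ZZ^m$, and let $z$ be a lift
of $t$.

Fix $i$ and put $\omega=\omega_i^\vee$. From \eqref{eq:twist} and
\eqref{eq:translation} we get
\begin{equation}
\label{eq:top row}
\Delta_{\omega,\delta}(x)\doteq\Delta_{\omega,\wnot\delta}(b)
\qquad(\delta\in W\omega).
\end{equation}
Take $\delta=\wnot\omega$. The right side is
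$\Delta_{\omega,\omega}(b)=\prod_{k:\,i_k=i}z_k$, which has valuation
$|t|(\omega)$. By \eqref{eq:cells}, the left side has valuation
$\sum_kq_k\beta_k^\jj(\omega)$. As $i$ is arbitrary, this proves (i).

Next, $x$ fixes $v_\omega$, so
$\Delta_{s_i\omega,\wnot\omega}(b)\doteq\Delta_{s_i\omega,\omega}(ux)=\chi_i(u)$.
Since $b$ preserves the line through $v_\omega$, we also have
\[
0=\Delta_{s_i\omega,\omega}(b)
=\Delta_{s_i\omega,\omega}(x\dwnot)+\chi_i(u)\,\Delta_{\omega,\omega}(b).
\]
Therefore
\begin{equation}
\label{eq:second row}
\Delta_{s_i\omega,\wnot\omega}(x)\doteq
\Delta_{\omega,\omega}(b)\,\Delta_{s_i\omega,\wnot\omega}(b).
\end{equation}
As $z$ runs over all lifts of $t$, the tuple $p$ runs over all lifts of $q$.
Applying Corollary~\ref{cor:min} to \eqref{eq:top row} and
\eqref{eq:second row}, we obtain
\begin{align}
\label{eq:1}
C_{\omega,s_i\omega}(q)&=D_{\omega,\wnot s_i\omega}(t),\\
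\label{eq:3}
C_{s_i\omega,\wnot\omega}(q)&=|t|(\omega)+D_{s_i\omega,\wnot\omega}(t),\\
\label{eq:4}
C_{\omega,\wnot s_i\omega}(q)&=D_{\omega,s_i\omega}(t).
\end{align}

A trail from $\omega$ to $s_i\omega$ consists of a single step, made at any
position $k$ where the word has the letter $i$. For such an $\ii$-trail, $d_l$
equals $\delta_{i,i_l}$ for $l<k$, equals $0$ for $l=k$, and equals
$\delta_{i,i_l}-a_{i,i_l}$ for $l>k$. Thus
$\sum_ld_lt_l=|t|(\omega)-\sigma_k(t)$. It follows that
\[
C_{\omega,s_i\omega}(q)=\min_{k:\,j_k=i}q_k,\qquad
D_{\omega,s_i\omega}(t)=|t|(\omega)-\eps_i(t).
\]
Now (ii) follows from \eqref{eq:1}. Under (S2), the right sides of (L3) and
(L4) are $|t|(\omega)-\lambda(\alpha_i^\vee)$ and
$|t|(\omega)-\nu(\alpha_i^\vee)$. So (iii) follows from \eqref{eq:3} and
\eqref{eq:4}.
\end{proof}

\begin{example}
For $\g=sl_3$ and $\ii=(1,2,1)$, the construction gives
\[
p_1=\frac{z_2z_3}{z_1z_3+z_2},\qquad p_2=z_1+\frac{z_2}{z_3},\qquad
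p_3=\frac{z_1z_3^2}{z_1z_3+z_2}.
\]
Since $p_1+p_3=z_3$, all $q_k$ are nonnegative exactly when $t_1\ge0$ and
$t_2\ge t_3\ge0$.
\end{example}

\begin{proof}[\bf Proof of Proposition~\ref{pr:root}]
Fix $i$, and let $\zeta\in K_{>0}$ satisfy $\zeta\ne1$ and $\val\zeta=n$. For
$z\in K_{>0}^m$, put $Z_k=\prod_{l>k}z_l^{-a_{i,i_l}}$. Let $T_k=Z_k/z_k$ if
$i_k=i$, and $T_k=0$ otherwise. Define $P_0,\dots,P_m\in K_{>0}$ and a map
$z\mapsto z'$ by
\begin{equation}
\label{eq:lift}
P_k=\zeta\sum_{l\le k}T_l+\sum_{l>k}T_l,\qquad z_k'=z_k\,\frac{P_{k-1}}{P_k}.
\end{equation}
If $z$ is a lift of $t$, then $\val T_k=-\sigma_k(t)$ whenever $i_k=i$. Hence
$\val P_k=-M_k$, and $z'$ is a lift of $E_{i,n}t$.

(i) Form $Z_k',T_k',P_k'$ in the same way from $z'$ and $\zeta^{-1}$. We have
$z_l'=z_l$ unless $i_l=i$, so $Z_k'=Z_k(P_m/P_k)^2$ and
$T_k'=T_kP_m^2/(P_{k-1}P_k)$. Since $(\zeta-1)T_k=P_k-P_{k-1}$, this says that
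\[
(\zeta-1)T_k'=P_m^2\Bigl(\frac1{P_{k-1}}-\frac1{P_k}\Bigr).
\]
The sums defining $P_k'$ telescope, and with $P_m=\zeta P_0$ they give
$P_k'=P_m^2/(\zeta P_k)$. Hence $z_k'P_{k-1}'/P_k'=z_k$. So \eqref{eq:lift} is a
positive bijection, whose inverse is the same map with $\zeta^{-1}$ in place of
$\zeta$. Taking valuations proves (i).

(ii) Put $\eta_k=(\zeta-1)Z_k/P_k$ for $0\le k\le m$. We check that
$(\eta_{k-1},z_k)$ and $(z_k',\eta_k)$ are related by \eqref{eq:move formulas}
with $j=i_k$. If $i_k\ne i$, this holds because $P_k=P_{k-1}$ and
$Z_k=Z_{k-1}z_k^{a_{i,i_k}}$. If $i_k=i$, then $Z_k=z_k^2Z_{k-1}$ and
$P_k-P_{k-1}=(\zeta-1)z_kZ_{k-1}$, which give $1/z_k'-1/z_k=\eta_{k-1}$ and
$\eta_{k-1}z_kz_k'=\eta_k$. Consequently,
\[
b_\ii(z')=y_i(\eta_0)\,b_\ii(z)\,y_i(-\eta_m).
\]

For each index $j$, consider the functions
\[
A_j(z)=\Delta_{\omega_j^\vee,\wnot s_j\omega_j^\vee}(b_\ii(z)),\qquad
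B_j(z)=\Delta_{s_j\omega_j^\vee,\wnot\omega_j^\vee}(b_\ii(z)).
\]
By Corollary~\ref{cor:min}, $t\in X_\lambda$ if and only if all lifts $z$ of $t$
satisfy
\begin{equation}
\label{eq:X}
\val A_j(z)\ge0,\qquad \val B_j(z)\ge-\lambda(\alpha_j^\vee)
\qquad\text{for all }j.
\end{equation}
By \eqref{eq:cells},
$\Delta_{\omega_j^\vee,\wnot\omega_j^\vee}(b_\ii(z))\doteq1$. So
\eqref{eq:translation} yields
\begin{equation}
\label{eq:difference}
A_j(z')-A_j(z)\doteq\delta_{i,j^*}\,\eta_m,\qquad
B_j(z')-B_j(z)\doteq\delta_{i,j}\,\eta_0 .
\end{equation}

Let $t\in X_\lambda$, let $z$ be a lift of $t$, and choose $\zeta=2\tau^n$. Then
$\val(\zeta-1)=\min(n,0)$. Also $Z_m=1$ and $\val Z_0=-|t|(\alpha_i^\vee)$.
Therefore
\begin{equation}
\label{eq:val eta}
\val\eta_m=\eps_i(t)-\max(n,0),\qquad
\val\eta_0=\varphi_i(t)+\min(n,0)-\lambda(\alpha_i^\vee).
\end{equation}
First take $n=0$. Then $z'$ is again a lift of $t$, so both $z$ and $z'$ satisfy
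\eqref{eq:X}. By \eqref{eq:difference},
\begin{equation}
\label{eq:eta bounds}
\val\eta_m\ge0,\qquad\val\eta_0\ge-\lambda(\alpha_i^\vee);
\end{equation}
that is, $\eps_i(t)\ge0$ and $\varphi_i(t)\ge0$. Now take any $n$ with
$-\varphi_i(t)\le n\le\eps_i(t)$. Then \eqref{eq:eta bounds} follows from
\eqref{eq:val eta}, and \eqref{eq:difference} shows that $z'$ satisfies
\eqref{eq:X}. Every lift of $E_{i,n}t$ arises as such a $z'$, so
$E_{i,n}t\in X_\lambda$.
\end{proof}

\section{Proofs of results in Section~\ref{sec:multiplicities}}
\label{sec:proofs main}

By Proposition~\ref{pr:twist}(i) and (ii), we have $|t|\in Q_+$ for
$t\in X_\lambda$, and each value of $|t|$ is taken finitely many times. Let
$N(\gamma)$ be the number of $t\in X_\lambda$ with $\lambda-|t|=\gamma$. For
such $t$, the integer $n=-\gamma(\alpha_i^\vee)=\eps_i(t)-\varphi_i(t)$ lies
between $-\varphi_i(t)$ and $\eps_i(t)$. By Proposition~\ref{pr:root} and
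\eqref{eq:E weight}, the map $E_{i,n}$ gives $N(\gamma)\le N(s_i\gamma)$, and so
$N$ is $W$-invariant. Since $\lambda-Q_+$ contains only finitely many dominant
weights, $X_\lambda$ is finite. Thus
\[
\ch X_\lambda=\sum_{t\in X_\lambda}e^{\lambda-|t|}
\]
is a $W$-invariant element of $\ZZ[P]$.

Let $n_{\lambda,\nu}^\mu$ be the number of integer solutions of (S1)--(S4). The
next lemma is the reflection principle.

\begin{lemma}
\label{lem:reflection}
For every dominant weight $\nu$,
\begin{equation}
\label{eq:reflection}
\ch X_\lambda\cdot J(\nu+\rho)=\sum_{\mu\text{ \rm dominant}}
n_{\lambda,\nu}^\mu\,J(\mu+\rho).
\end{equation}
\end{lemma}

\begin{proof}
The left side is anti-invariant, so it suffices to compute its coefficient of
$e^{\mu+\rho}$ for dominant $\mu$. This coefficient is the sum of
$(-1)^{\ell(w)}$ over the set $\Omega$ of pairs $(w,t)\in W\times X_\lambda$
such that
\begin{equation}
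\label{eq:Omega}
\xi+\lambda-|t|=\mu+\rho,\qquad\text{where }\xi=w(\nu+\rho).
\end{equation}
For such a pair, put $\theta_k=\sigma_k(t)-\xi(\alpha_{i_k}^\vee)$. Eliminating
$\xi$ by \eqref{eq:Omega}, we find that
\begin{equation}
\label{eq:theta}
\theta_k=(\lambda-\mu-\rho)(\alpha_{i_k}^\vee)-t_k-\sum_{l<k}a_{i_k,i_l}t_l .
\end{equation}
Call the pair \emph{good} if all $\theta_k<0$, and \emph{bad} otherwise.

For a good pair, $\xi(\alpha_i^\vee)>\eps_i(t)\ge0$ for all $i$. So $\xi$ is
dominant, which forces $w=1$. For $w=1$, equation \eqref{eq:Omega} is (S2), and
the inequalities $\theta_k<0$ are (S4). Hence the good pairs contribute
$n_{\lambda,\nu}^\mu$.

For a bad pair, let $k$ be the \emph{least} position with $\theta_k\ge0$. Put
\[
i=i_k,\qquad n=\xi(\alpha_i^\vee),\qquad t'=E_{i,n}t .
\]
We have $n\le\sigma_k(t)\le\eps_i(t)$, and \eqref{eq:Omega} gives
$n+\varphi_i(t)=\eps_i(t)+(\mu+\rho)(\alpha_i^\vee)>0$. So $t'\in X_\lambda$ by
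Proposition~\ref{pr:root}(ii). Moreover, $s_i\xi-|t'|=\xi-|t|$ by
\eqref{eq:E weight}. Thus $(s_iw,t')\in\Omega$.

We claim that $(s_iw,t')$ is bad, with the same least position $k$. By the
choice of $k$,
\[
\sigma_l(t)<n\le\sigma_k(t)\qquad\text{whenever }l<k,\ i_l=i.
\]
Consider the two sets in \eqref{eq:M}. For $M_0,\dots,M_{k-1}$, the first set
consists of negative numbers, and the second has maximum $\eps_i(t)\ge0$. For
$M_k$, the first set has maximum $\theta_k\ge0$, and the second is bounded above
by $\eps_i(t)$. Therefore
\[
M_0=\dots=M_{k-1}=\eps_i(t),\qquad M_k\le\eps_i(t)+\theta_k .
\]
By \eqref{eq:E}, $t_l'=t_l$ for $l<k$, and $t_k'\le t_k+\theta_k$. Now
\eqref{eq:theta} shows that the new pair has the same
$\theta_1,\dots,\theta_{k-1}$, and that its $\theta_k$ is still nonnegative.
This proves the claim.

Applied to $(s_iw,t')$, the construction therefore uses the same $i$ and the
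integer $(s_i\xi)(\alpha_i^\vee)=-n$. By Proposition~\ref{pr:root}(i), it
returns $(w,t)$. We have obtained a sign-reversing involution on the bad pairs,
so their total contribution is zero.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:string}]
First let $\nu=0$. Then (S4) says that all $\sigma_k(t)\le0$. The partial sums
$\xi_k=\sum_{l>k}t_l\alpha_{i_l}$ satisfy
$\xi_{k-1}=s_{i_k}\xi_k+\sigma_k(t)\alpha_{i_k}$, whence
\[
|t|=\sum_k\sigma_k(t)\,\beta_k^\ii .
\]
For $t\in X_\lambda$ we have $|t|\in Q_+$, while the $\beta_k^\ii$ are positive
roots. So (S4) forces all $\sigma_k(t)=0$, and hence $t=0$. Conversely, $t=0$
satisfies (S1), (S3) and (S4). Thus $n_{\lambda,0}^\mu=\delta_{\lambda,\mu}$,
and \eqref{eq:reflection} reads $\ch X_\lambda\cdot J(\rho)=J(\lambda+\rho)$. By
\eqref{eq:Weyl}, $\ch X_\lambda=\ch V_\lambda$.

For arbitrary $\nu$, dividing \eqref{eq:reflection} by $J(\rho)$ now gives
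$\ch V_\lambda\cdot\ch V_\nu=\sum_\mu n_{\lambda,\nu}^\mu\ch V_\mu$. Therefore
$c_{\lambda,\nu}^\mu=n_{\lambda,\nu}^\mu$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:Lusztig}]
Proposition~\ref{pr:twist} gives a bijection between the integer solutions of
(S1)--(S4) for $\ii$ and those of (L1)--(L4) for $\jj$. Since
$\ii\mapsto\jj$ is an involution on the set of reduced words for $\wnot$, the
theorem follows from Theorem~\ref{th:string}.
\end{proof}

\end{document}
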